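\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bc}{\mathbf c}
\newcommand{\mon}{\mathbf m}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The intersection lattice of a compact tropical manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

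\begin{abstract}
The middle tropical homology group of a compact tropical manifold of even dimension is, modulo torsion, a unimodular lattice. Shaw found its rank and signature for floor decomposed surfaces in $\TP^3$. We determine its parity for every compact tropical manifold, by constructing Steenrod squares in tropical cohomology and proving Wu's formula. This yields the isometry class of the lattice for all non-singular hypersurfaces with Delzant Newton polytope. We also exhibit tropical surfaces whose lattice is definite and even, so that the tropical analogue of Donaldson's theorem is false.
\end{abstract}
\maketitle

\section{Introduction}

Tropical homology, due to Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ}, assigns to a tropical variety $X$ groups $H_{p,q}(X)$ whose ranks play the part of Hodge numbers. Unlike the pieces of a Hodge decomposition, these groups are defined over $\Z$. If $X$ is a compact tropical manifold of dimension $2m$, then by Poincar\'e duality \cite{JRS}, \cite{GS1} the intersection form makes
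$$\Lambda(X)=H_{m,m}(X)/\text{torsion}$$
a unimodular lattice. The subject of this paper is its isometry class.

In complex geometry the corresponding problem is handled by the following theorem. Let $v_k(c_1,\dots,c_k)$ be the polynomial over $\FF_2$ which expresses the degree $k$ part of
\begin{equation}\label{eq:wu}
\prod_i\,(1+t_i+t_i^2+t_i^4+t_i^8+\cdots)
\end{equation}
in the elementary symmetric functions $c_j$ of the $t_i$. Thus $v_1=c_1$, $v_2=c_1^2+c_2$ and $v_3=c_1c_2$. The signature of a lattice is the pair $(b^+,b^-)$, and its index is $b^+-b^-$.

\begin{thm}[\cite{Se}, \cite{MS}, \cite{Hi}]\label{thm:classical}
An indefinite unimodular lattice is determined up to isometry by its signature and its parity. On a compact complex manifold $\X$ of dimension $2m$, every $x\in H^{2m}(\X;\FF_2)$ satisfies Wu's formula $x^2=v_m(c_1(\X),\dots,c_m(\X))\,x$.
\end{thm}

Shaw \cite{Sh13} computed the rank of $H_{1,1}$ for a non-singular floor decomposed surface in $\TP^3$, and proved that the signature is $(1+b_2,\,h_{1,1}-1-b_2)$. Both parts of this theorem have since been extended. The ranks are Hodge numbers for all smooth projective tropical limits \cite{IKMZ}. Arnal, Renaudineau and Shaw \cite{ARS} showed that compact non-singular hypersurfaces have torsion free tropical homology. The Hodge--Riemann relations of Amini and Piquerez \cite{AP20} give the signature for smooth projective tropical varieties of any dimension. These results do not give the parity. We find it with no assumption of projectivity, realisability or triangulability. The Chern classes $c_k(X)$ below are those of L\'opez de Medrano, Rinc\'on and Shaw \cite{LRS}.

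\begin{thm}\label{thm:wu}
Let $X$ be a compact tropical manifold of dimension $2m$. Then for every $\alpha\in H_{m,m}(X)$,
$$\alpha\cdot\alpha\equiv\big\langle v_m(c_1(X),\dots,c_m(X)),\alpha\big\rangle \pmod 2 .$$
\end{thm}

An indefinite $\Lambda(X)$ is therefore determined by its signature and the Chern classes of $X$. For a surface the formula reads $\alpha\cdot\alpha\equiv K_X\cdot\alpha$, so $\Lambda(X)$ is even exactly when the canonical class is divisible by $2$ in it. When $\alpha$ is the class of a curve of local degree one, this congruence also follows from the adjunction formula of \cite{Sh15}.

For hypersurfaces we obtain a complete answer. Write $U$ for the hyperbolic plane.

\begin{thm}\label{thm:hyp}
Let $P\subset\R^{2m+1}$, $m\geq1$, be a Delzant lattice polytope. Let $X$ be a non-singular tropical hypersurface and $\X$ a generic complex hypersurface with Newton polytope $P$, both compactified in the toric variety of $P$. Then $H_{m,m}(X)$ is the unique unimodular lattice of rank $h^{m,m}(\X)$ with the same index and parity as $H^{2m}(\X;\Z)$, and
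$$H^{2m}(\X;\Z)\cong H_{m,m}(X)\oplus U^{g},\qquad g=\sum_{p<m}h^{p,2m-p}(\X).$$
If $X\subset\TP^{2m+1}$ has degree $d$, the lattice is even if and only if $d$ is even and $m$ is odd. In particular, setting $b=\frac{(d-1)(d-2)(d-3)}6$ and $t=\frac{d(d^2-4)}3$, every non-singular surface $X_d\subset\TP^3$ of degree $d$ has
$$H_{1,1}(X_d)\cong\begin{cases}\langle1\rangle^{1+b}\oplus\langle-1\rangle^{1+b+t}&\text{for $d$ odd,}\\[2pt]
U^{1+b}\oplus E_8(-1)^{t/8}&\text{for $d$ even.}\end{cases}$$
\end{thm}

The rank and index here are taken from \cite{ARS} and \cite{AP20}; the isometry class is what is new.

Theorem \ref{thm:classical} does not classify definite lattices. For complex surfaces this gap is filled by Donaldson's theorem \cite{Do}, which says that a definite intersection form of a closed oriented smooth $4$-manifold is diagonalisable over $\Z$. One would like to finish the description of $\Lambda(X)$ for tropical surfaces in the same way. This is impossible.

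\begin{thm}\label{thm:definite}
For every prime power $q$ there is a compact connected tropical surface $S_q$ such that $\Lambda(S_q)$ is positive definite of rank $(q-1)^2(q+1)$. If $q$ is odd this lattice is even, and hence is not diagonalisable. Moreover $\Lambda(S_3)\cong D_{16}^+$.
\end{thm}

Section \ref{sec:prelim} gathers the known results that we use. Section \ref{sec:sq} constructs Steenrod squares $H^{p,q}\to H^{p+i,q+i}$ by resolving the sheaves of tropical forms with a simplicial algebra of piecewise polynomials. The operations are analogous to those on Chow groups \cite{Br}, and the use of a bar construction is borrowed from the Eilenberg--Moore spectral sequence \cite{Re}. Piecewise polynomials were used as tropical cocycles by Fran\c cois \cite{Fr}. Section \ref{sec:diag} computes the squares of the diagonal and deduces Wu's formula by the classical argument of \cite[\S11]{MS}. The three theorems are proved in Section \ref{sec:form}.

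\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical manifolds}
Let $\T=[-\infty,\infty)$. A \textbf{matroidal fan} $\Sigma$ is the support of the Bergman fan of a loopless matroid, up to integer linear isomorphism. Products of matroidal fans are matroidal, and so are the supports of the star fans of any rational fan structure on $\Sigma$. A function on $\Sigma$ is \textbf{conewise linear} if it is integer linear on each cone of some such structure.

As in \cite{JRS} and \cite{LRS}, a \textbf{tropical manifold} is a second countable Hausdorff space with charts to open subsets of spaces $\T^r\times\Sigma$, and with integer affine transition maps. We denote the coordinates by $s_1,\dots,s_r\in\T$ and $y\in\Sigma$. The sedentarity of a point is the number of $s_i$ equal to $-\infty$. Every point $x$ has a chart \textbf{centred} at $x$, meaning that $x\mapsto(-\infty,\dots,-\infty,0)$. Near $x$, two centred charts differ by a permutation of the $s_i$, a linear isomorphism of the fans, and substitutions
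\begin{equation}\label{eq:change}
s_i\longmapsto s_i+\ell_i(y),\qquad \ell_i\text{ integer affine.}
\end{equation}

\subsection{Tropical $(p,q)$-cohomology}
At the centre of a chart, $\F_p(x)$ is the sum of the groups $\bigwedge^pN_\sigma$, where $N_\sigma$ is the lattice spanned by a cone $\sigma$ of $\Sigma$. The dual groups are the stalks of a sheaf $\F^p$, and $H^{p,q}(Y)=H^q(Y,\F^p)$. \emph{Unless other coefficients are shown, these sheaves and their cohomology are taken over $\FF_2$. Homology is taken over $\Z$.}

The sections of $\F^1$ are locally differentials of integer affine functions. The algebra $\bigoplus_p\F^p$ is generated by $\F^1$ \cite{Zh}. Hence $\F^p$ is the quotient of $\bigwedge^p\F^1$ by the sections which vanish on a dense open set. The sheaves on a product are external tensor products, so the K\"unneth formula holds.

On a tropical manifold $Y$ of dimension $n$, the Verdier dual of $\F^{n-p}$ is $\F^p[n]$. This holds over $\Z$ by \cite[Theorem D]{GS1}, and so over $\FF_2$. Thus for $Z\subset Y$ closed, the cup product and the trace $\int\colon H^{n,n}_c(Y)\to\FF_2$ give
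\begin{equation}\label{eq:PD}
H^{p,q}_Z(Y)\cong H_c^{n-q}(Z,\F^{n-p})^*.
\end{equation}
Integration over a tropical cycle of codimension $p$ supported in $Z$ therefore defines its class in $H^{p,p}_Z(Y)$.

The \textbf{intersection form} on $H_{m,m}(X)\cong H^{m,m}(X;\Z)$ is the cup product, with the sign for which it extends intersection numbers of tropical cycles. For transverse $(1,1)$-cycles on a surface the cup product localises at the intersection points, and gives the pairing used in \cite{Sh13}.

\begin{lemma}\label{lem:generic}
Let $Z'\subset Z\subset Y$ be closed polyhedral subsets of codimensions $>p$ and $\geq p$ respectively. A class in $H^{p,p}_Z(Y)$ is zero if it is zero near every point of $Z\setminus Z'$.
\end{lemma}

\begin{proof}
By \eqref{eq:PD} we have $H^{p,q}_{Z\cap O}(O)=0$ for $q<p$ and every open set $O$. So $O\mapsto H^{p,p}_{Z\cap O}(O)$ is a sheaf, and the class vanishes on $Y\setminus Z'$. It then comes from $H^{p,p}_{Z'}(Y)$, which is zero by \eqref{eq:PD}.
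\end{proof}

\subsection{Chow rings of fans}
Let $\Theta$ be a unimodular fan whose support $\Sigma$ is matroidal of dimension $k$. For a ray $\rho$, let $x_\rho$ be the function which is linear on the cones of $\Theta$, equals $1$ on the primitive vector of $\rho$, and vanishes on the other rays. The Chow ring $A_\Z(\Theta)$ is the quotient of $\Z[x_\rho]$ by the linear functions and by the monomials whose rays do not span a cone. Put $A(\Theta)=A_\Z(\Theta)\otimes\FF_2$.

The closure $\overline\Theta$ of $\Sigma$ in the tropical toric variety of $\Theta$ is a compact tropical manifold with boundary divisors $D_\rho$. For a cone $\sigma$, the intersection $D_\sigma=\bigcap_{\rho\subset\sigma}D_\rho$ is the compactification of the star fan $\Theta^\sigma$.

\begin{thm}[\cite{GS2}, {\cite[Theorems 1.1 and 1.2]{AP20}}]\label{thm:fan}\leavevmode
\begin{enumerate}
\item The pairing $A_\Z^p(\Theta)\times A_\Z^{k-p}(\Theta)\to A_\Z^k(\Theta)=\Z$ is perfect. The map $f_1\cdots f_p\mapsto f_1\cdots f_p\cdot\Sigma$ identifies $A^p_\Z(\Theta)$ with the group of balanced weights on the cones of codimension $p$.
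\item We have $H^{p,q}(\overline\Theta;\Z)=0$ for $p\neq q$, and $x_\rho\mapsto[D_\rho]$ defines a ring isomorphism $A_\Z(\Theta)\cong\bigoplus_pH^{p,p}(\overline\Theta;\Z)$.
\end{enumerate}
\end{thm}

\subsection{Chern classes}
A matroidal fan carries a total Chern--Schwartz--MacPherson cycle $\csm(\Sigma)$. For $\T^r\times\Sigma$ one adds up these cycles over the strata of constant sedentarity. By \cite{LRS} the results agree on overlaps of charts, and so define a cycle $\csm(X)$ on any tropical manifold. Its class is the total Chern class $c(X)=\sum_p c_p(X)$, with $c_p(X)\in H^{p,p}(X)$.

\begin{proposition}\label{prop:roots}
Let $\Sigma$ be a matroidal fan of dimension $k$. There are conewise linear functions $\varphi_1,\dots,\varphi_k$ on $\Sigma\times\Sigma$ such that $\varphi_1\cdots\varphi_k\cdot(\Sigma\times\Sigma)$ is the diagonal, and such that the functions $\psi_j(y)=\varphi_j(y,y)$ satisfy $\prod_j(1+\psi_j)\cdot\Sigma=\csm(\Sigma)$.
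\end{proposition}

\begin{proof}
Fix an element $0$ of the matroid. Functions cutting out the diagonal are given by Rau \cite[\S2.3]{Ra}, following Fran\c cois and Rau \cite{FR}. The resulting $\psi_j$ are linear on the cones given by flags of flats. After renumbering, the value of $\psi_j$ on the ray of a flat $F$ is $-1$ if $0\notin F$ and $\rk F\geq j$, it is $1$ if $0\in F$ and $\rk F\leq j$, and it is $0$ otherwise.

On the other hand, the staircase formula \cite{CL}, \cite[Theorem 8.4 and Appendix III]{BEST} says that $\csm(\Sigma)=\prod_{a=1}^{k+1}(1+z_a)\cdot\Sigma$, where $z_a=\sum_{F\ni0}x_F-\sum_{\rk F\geq a}x_F$ and $F$ runs over proper non-empty flats. Consider the cone of a complete flag in which $0$ first appears in rank $a$. On it $z_a=0$, while $\psi_j=z_j$ for $j<a$ and $\psi_j=z_{j+1}$ for $j\geq a$. So the two products are the same piecewise polynomial.
\end{proof}

\section{Steenrod squares in tropical cohomology}\label{sec:sq}

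\subsection{A simplicial sheaf of algebras}
Let $Y$ be a tropical manifold. A function on the sedentarity zero part of an open set $O\subset Y$ is \textbf{tame} if near each point of $O$, in a centred chart, it has the form $\sum a_is_i+g(y)+\text{const}$ with $a_i\in\Z$ and $g$ conewise linear. Let $\M$ be the sheaf of tame functions modulo constants, tensored with $\FF_2$. It contains $\F^1$.

\begin{definition}
For $j\geq0$ consider the symmetric algebra on $j+1$ copies of $\M$, and write $f^{(0)},\dots,f^{(j)}$ for the copies of a section $f$. The sheaf $\cC_j$ is its quotient by the ideal generated by
\begin{enumerate}
\item[(R1)] the sections which vanish on a dense open subset of their domain;
\item[(R2)] the sections $\ell^{(0)}$ with $\ell\in\F^1$.
\end{enumerate}
For $0\leq i\leq j$, the face $d_i\colon\cC_j\to\cC_{j-1}$ and the $i$-th degeneracy $\cC_j\to\cC_{j+1}$ fix $f^{(a)}$ when $a\leq i$. When $a>i$ they send it to $f^{(a-1)}$ and $f^{(a+1)}$ respectively. Here $f^{(j)}$ is read as $0$ in $\cC_{j-1}$.
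\end{definition}

These are the formulas of the bar construction, so $\cC$ is a simplicial sheaf of commutative algebras. We abbreviate $f^{(0)}$ to $f$, and regard each $\cC_j$ as a $\cC_0$-algebra. The ideal is homogeneous in each of the $j+1$ copies. Write $\cC^p_j$ for the part of total degree $p$.

\begin{lemma}\label{lem:stalk}
At the centre of a chart $\T^r\times\Sigma$, the stalk of $\cC_j$ is the direct limit, over unimodular fans $\Theta$ with support $\Sigma$, of
$$\FF_2\big[s_i^{(a)}:1\leq i\leq r,\ 0\leq a\leq j\big]\otimes\bigoplus_\mon A(\Theta^{\sigma(\mon)})\,\mon .$$
The sum is over the monomials $\mon$ in the $x_\rho^{(a)}$, $1\leq a\leq j$, whose rays span a cone $\sigma(\mon)$ of $\Theta$.
\end{lemma}

\begin{proof}
The stalk of $\M$ is the limit of the vector spaces with bases $\{s_i,x_\rho\}$. Over the interior of a maximal cone $\sigma$, the $s_i$ and the $x_\rho$ with $\rho\subset\sigma$ form a basis of $\F^1$, and the remaining $x_\rho$ vanish. So the polynomials satisfying (R1) are spanned by the monomials whose rays do not span a cone. It follows that the coefficient of $\mon$ lies in the quotient of $\FF_2[x_\rho]$ by the linear functions and by the monomials whose rays do not span a cone together with $\sigma(\mon)$. As $\Theta$ is unimodular, this quotient is $A(\Theta^{\sigma(\mon)})$.
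\end{proof}

By Theorem \ref{thm:fan}(1), a fan cycle in $\Sigma$ thus determines a germ of $\cC_0$.

\begin{lemma}\label{lem:support}
Let $z$ be the germ determined by a fan cycle in $\Sigma$. If a conewise linear function $f$ vanishes on the support of the cycle, then $zf^{(a)}=0$ in $\cC_j$ for $0\leq a\leq j$.
\end{lemma}

\begin{proof}
For a fine enough $\Theta$, the function $f$ is a combination of $x_\rho$ with $\rho$ not in the support. For such a ray, the image of $z$ in $A(\Theta^\rho)$ is zero by Theorem \ref{thm:fan}(1). The product $zx_\rho^{(a)}$ depends only on this image.
\end{proof}

\subsection{Resolution of the sheaves $\F^p$}
Let $\cB$ be the normalised chain complex of $\cC$, that is, its quotient by the degenerate elements. It is a differential graded algebra under the shuffle product. We may identify $\cB_j$ with the part of $\cC_j$ which has positive degree in each of the copies $1,\dots,j$. In particular $\cB_j^p=0$ for $j>p$, and $\cB^p_p$ is $\M^{\otimes p}$ modulo (R1).

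For $\ell\in\F^1$ the element $\ell^{(1)}\in\cB_1^1$ is a cycle by (R2). Shuffle products of these cycles give the antisymmetrisation map $\bigwedge^p\F^1\to\cB^p_p$. Antisymmetrisation is injective over any field, so the kernel consists of the sections vanishing on a dense open set. We obtain injective maps $\F^p[p]\to\cB^p$ which are compatible with products.

\begin{proposition}\label{prop:res}
The map $\F^p[p]\to\cB^p$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Fix a chart centred at $x$ and a fan $\Theta$, of dimension $k$, as in Lemma \ref{lem:stalk}. It is enough to show that the corresponding complex has homology only in degree $p$, of dimension $\dim\F^p_x$. The factor $\FF_2[s_i^{(a)}]$ is the bar resolution of $\FF_2$ over $\FF_2[s_1,\dots,s_r]$. By the Eilenberg--Zilber theorem it can be discarded.

Filter what remains by the degree of $\mon$. The face $d_0$ lowers this degree, the last face is zero, and the other faces preserve both $\sigma(\mon)$ and the coefficient of $\mon$. The associated graded complex is therefore $\bigoplus_\sigma A(\Theta^\sigma)\otimes B_\sigma$. Here $B_\sigma$ is the part of the reduced bar complex of $\FF_2[x_\rho:\rho\subset\sigma]$ in which every variable occurs. The homology of the whole bar complex is the exterior algebra on the $x^{(1)}_\rho$. Hence the homology of $B_\sigma$ is one-dimensional, spanned by the shuffle product $\epsilon_\sigma$ of the $x_\rho^{(1)}$ with $\rho\subset\sigma$. Our complex is thus quasi-isomorphic to its subcomplex
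$$K_j=\bigoplus_{\dim\sigma=j}A^{p-j}(\Theta^\sigma)\,\epsilon_\sigma,\qquad d(z\epsilon_\sigma)=\sum_{\rho\subset\sigma}zx_\rho\,\epsilon_{\sigma\setminus\rho}.$$

This is the tropical Deligne complex of \cite{AP24}. We compute its homology, since we need it over $\FF_2$. By Theorem \ref{thm:fan}, the dual complex has terms $\bigoplus_{\dim\sigma=j}H^{k-p,k-p}(D_\sigma)$, with restriction maps as differentials. On $\overline\Theta$, the extension by zero of $\F^{k-p}|_\Sigma$ has a resolution with terms $\bigoplus_{\dim\sigma=j}\F^{k-p}|_{D_\sigma}$. Each term has cohomology only in degree $k-p$. It follows that
$$H_j(K)\cong H_c^{k-p+j}(\Sigma,\F^{k-p})^*\cong H^{p-j}(\Sigma,\F^p).$$
Since $\Sigma$ is a cone, this is $\F^p_x$ for $j=p$ and zero otherwise.
\end{proof}

\subsection{The operations}
Proposition \ref{prop:res} identifies $H^{p,q}(Y)$ with the hypercohomology group $\mathbb H^{q-p}(Y,\cB^p)$. The identification respects products, and holds also with supports. In characteristic two the rule
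$$\Sq f^{(a)}=f^{(a)}+(f^{(a)})^2$$
is additive in $f$. It preserves (R1) and (R2), and commutes with faces and degeneracies. So it defines an endomorphism of the simplicial algebra $\cC$, and hence a ring endomorphism
$$\Sq=\sum_{i\geq0}\Sq^{2i},\qquad \Sq^{2i}\colon H^{p,q}(Y)\to H^{p+i,q+i}(Y),\qquad \Sq^0=\mathrm{id}.$$
Suppose a morphism of tropical manifolds restricts to an open map between the sedentarity zero parts. Then it pulls back tame functions to tame functions and dense open sets to dense open sets. Thus it acts on $\cC$, and commutes with $\Sq$. This applies to open embeddings, to projections, and to the blow-up in Section \ref{sec:diag}.

\begin{lemma}\label{lem:square}
If $x\in H^{p,p}(Y)$, then $\Sq^{2p}x=x^2$.
\end{lemma}

\begin{proof}
As $Y$ is paracompact, $x\in\mathbb H^0(Y,\cB^p)$ is given by a normalised \v Cech cocycle on an open cover $\{O_i\}$. By the Dold--Kan correspondence, such a cocycle is the same as a simplicial map from the \v Cech nerve to $\cC^p$. In other words it is a family $x_{i_0\dots i_j}\in\cC_j^p(O_{i_0}\cap\dots\cap O_{i_j})$ compatible with faces and degeneracies.

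The cup product is obtained by applying the Alexander--Whitney map and then the shuffle map. This composite is naturally homotopic to the identity. So $x^2$ is represented by the family $(x_{i_0\dots i_j})^2$. The component of $\Sq$ from $\cC^p_j$ to $\cC^{2p}_j$ is also the squaring map.
\end{proof}

\subsection{The cycle map}
The inclusion $\cC_0=\cB_0\subset\cB$ gives maps $\cl\colon\Gamma_Z(Y,\cC_0^p)\to H^{p,p}_Z(Y)$ which commute with products, with $\Sq$ and with the pull-backs above. Moreover
\begin{equation}\label{eq:homotopy}
\cl(d_0\eta)=\cl(d_1\eta)\qquad\text{for all }\eta\in\Gamma_Z(Y,\cC_1).
\end{equation}
The complex $\cB^1$ is $\M\to\M/\F^1$, so in degree one $\cl$ is the usual class of a Cartier divisor. If $f$ is tame on $Y$ and affine outside $Z$, then $\cl(f)\in H^{1,1}_Z(Y)$ is the coboundary of $df\in H^0(Y\setminus Z,\F^1)$. In particular its image in $H^{1,1}(Y)$ is zero. A boundary divisor $\{s_i=-\infty\}$ will be identified with the section $s_i$ of $\cC_0^1$, which is supported on it.

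\begin{lemma}\label{lem:chern}
On a tropical manifold $X$ the local expressions
$$\bc=\prod_{i}(1+s_i)\prod_{j}(1+\psi_j(y))$$
glue to a global section of $\cC_0$, and $\cl(\bc)=c(X)$.
\end{lemma}

\begin{proof}
At a point $x$, the factors $1+s_i$ with $s_i(x)$ finite equal $1$ by (R2). For the same reason the other factors $1+s_i$ are unchanged by \eqref{eq:change}. The second product is the germ determined by the CSM cycle of the stratum through $x$, by Proposition \ref{prop:roots}. So $\bc$ is well defined.

Let $n=\dim X$, and let $Z$ be the support of the codimension $p$ part of $\csm(X)$. The degree $p$ part $\bc_p$ is supported in $Z$. By Lemma \ref{lem:generic} we may compare the two classes at an interior point of a facet of $Z$, say of weight $w$. There $X$ has a centred chart $\T^r\times\Sigma'\times\R^{n-p}$ in which $Z$ is the last factor. In this chart $\bc_p=w\,s_1\cdots s_r\,x_\sigma$, where $x_\sigma=\prod_{\rho\subset\sigma}x_\rho$ for a maximal cone $\sigma$ of a unimodular fan $\Theta$ on $\Sigma'$. The class of the facet is pulled back from the generator of the group $H^{p,p}\cong\FF_2$ of $\T^r\times\Sigma'$ with support at the centre. By the K\"unneth formula, it suffices to show that $\cl(s)\in H^{1,1}_{\{-\infty\}}(\T)$ and $\cl(x_\sigma)\in H^{k,k}_{\{0\}}(\Sigma')$ are non-zero, where $k=\dim\Sigma'$.

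The first is non-zero because $ds$ does not extend over $-\infty$. For the second, regard $x_\rho$ as a tame function on $\overline\Theta$ and put $x'_\rho=x_\rho+D_\rho\in\Gamma(\overline\Theta,\cC_0^1)$. This section involves no boundary coordinate, and its class is $[D_\rho]$. At a point other than the origin, the germ of $\prod_{\rho\subset\sigma}x'_\rho$ comes from $A^k(\Theta^\tau)=0$ for some cone $\tau\neq0$. So this product is the extension of $x_\sigma$ by zero. Its class is $\prod_{\rho\subset\sigma}[D_\rho]$, which is non-zero by Theorem \ref{thm:fan}.
\end{proof}

\section{Wu's formula for tropical manifolds}\label{sec:diag}

In this section $X$ is a compact tropical manifold of dimension $n$. We write $\Delta\subset X\times X$ for the diagonal, $[\Delta]\in H^{n,n}_\Delta(X\times X)$ for its class, and $p_1$ for the first projection. Coordinates on the second factor carry a prime.

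\subsection{Blowing up the corners}
The diagonal of $\T\times\T$ is cut out by $\max(s,s')$, which is not tame at the corner. It becomes tame on the toric blow-up of the corner. This blow-up is covered by two copies of $\T^2$, with coordinates $(s,s'-s)$ and $(s-s',s')$.

Given a chart $O\subset\T^r\times\Sigma$ of $X$, let $W_O\to O\times O$ be obtained by performing this blow-up in each pair of coordinates $(s_i,s_i')$. The coordinate changes \eqref{eq:change} lift to the blow-ups. So near any point of $\Delta$ the spaces $W_O$ are isomorphic, by unique isomorphisms extending the identity in sedentarity zero. They therefore glue over some open neighbourhood $V$ of $\Delta$ to a proper morphism of tropical manifolds
$$\pi\colon W\to V.$$
Put $Z=\pi^{-1}(\Delta)$. The points of sedentarity $r$ in $X$ form a set of dimension $n-r$, and the fibres of $Z$ over them have dimension $r$. Thus $Z$ is compact of dimension $n$.

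\begin{lemma}\label{lem:inj}
The map $\pi^*\colon H^{p,q}_c(V)\to H^{p,q}_c(W)$ is injective.
\end{lemma}

\begin{proof}
The group $H_c^{2n,2n}(V)$ is generated by classes supported in sedentarity zero, where $\pi$ is an isomorphism. Hence $\int_W\pi^*x\cdot\pi^*x'=\int_Vxx'$ whenever $x$ has compact support. Now apply Poincar\'e duality on $V$.
\end{proof}

\subsection{The squares of the diagonal}
On $W_O$ we have the tame functions $\mu_i=\max(s_i,s_i')$ and $\tau_i=\mu_i-s_i=\max(0,s_i'-s_i)$. With the notation of Proposition \ref{prop:roots}, define sections of $\cC_0$ and $\cC_1$ by
$$\delta=\prod_i\mu_i\prod_j\varphi_j(y,y'),\qquad
\eta=\delta\,\prod_j\big(1+\psi_j(y)\big)\prod_i\big(1+s_i+\tau_i^{(1)}\big).$$

\begin{lemma}\label{lem:glue}
These sections glue to global sections on $W$ supported in $Z$. They satisfy $d_0\eta=\Sq\delta$ and $d_1\eta=\delta\cdot\pi^*p_1^*\bc$.
\end{lemma}

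\begin{proof}
The function $\mu_i$ is affine outside the preimage of $\{s_i=s_i'\}$. The product $\prod\varphi_j$ has zero germ outside $\{y=y'\}$ by Theorem \ref{thm:fan}(1). So both sections are supported in $Z$.

Let $w\in Z$ lie over $(x,x)$, and let $I$ be the set of $i$ with $s_i(x)=-\infty$. The chart $O$ induces a chart $\T^I\times\Sigma_x$ centred at $x$. The germs at $w$ of
$$z=\prod_{i\notin I}\mu_i\prod_j\varphi_j\qquad\text{and}\qquad\gamma=\prod_j(1+\psi_j)$$
are determined by the diagonal of $\Sigma_x$ and by $\csm(\Sigma_x)$, so they do not depend on the chart. For $i\notin I$ the function $s_i$ is affine and $\tau_i$ vanishes on the diagonal. By (R2) and Lemma \ref{lem:support}, the corresponding factor of $\eta$ may be omitted. Hence at $w$,
$$\delta=z\prod_{i\in I}(s_i+\tau_i),\qquad\eta=\delta\,\gamma\prod_{i\in I}\big(1+s_i+\tau_i^{(1)}\big).$$
These expressions are symmetric in $i\in I$. The substitution \eqref{eq:change} fixes $s_i\in\cC_0$, and it changes $\tau_i$ by
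$$f=\max\big(0,\,s_i'-s_i+\ell_i(y')-\ell_i(y)\big)-\max(0,\,s_i'-s_i),\qquad y,y'\in\Sigma_x .$$
Near $w$ this is a conewise linear function of the finite coordinates, and it vanishes where $y=y'$. Lemma \ref{lem:support} gives $zf=zf^{(1)}=0$. So the sections glue.

The formula for $d_1\eta$ holds because $d_1\tau_i^{(1)}=0$. Since $d_0\tau_i^{(1)}=\tau_i$, we have
$$d_0\eta=\delta\prod_j(1+\psi_j)\prod_i(1+\mu_i),\qquad\text{whereas}\qquad\Sq\delta=\delta\prod_j(1+\varphi_j)\prod_i(1+\mu_i).$$
These agree by Lemma \ref{lem:support}, as $\varphi_j(y,y')-\psi_j(y)$ vanishes where $y=y'$.
\end{proof}

\begin{lemma}\label{lem:class}
We have $\cl(\delta)=\pi^*[\Delta]$ in $H^{n,n}_Z(W)$.
\end{lemma}

\begin{proof}
The points of $X$ which have no chart to $\T^n$ form a closed subset of positive codimension in every stratum. The part of $Z$ above them has dimension less than $n$. By Lemma \ref{lem:generic} we may therefore work in a chart $O\subset\T^n$, where $\delta=\mu_1\cdots\mu_n$.

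Let $u_i\in H^{1,1}_{\{s_i=s_i'\}}(O\times O)$ be the coboundary of the form $d\mu_i$, which is defined on the complement of $\{s_i=s_i'\}$. Then $\pi^*u_i=\cl(\mu_i)$. At a point of $\Delta$ of sedentarity zero, both $u_1\cdots u_n$ and $[\Delta]$ are the topological Thom class of $\Delta$ times $\bigwedge_i(ds_i-ds_i')$. So $u_1\cdots u_n=[\Delta]$, again by Lemma \ref{lem:generic}.
\end{proof}

\begin{proposition}\label{prop:wu}
For every $x\in\bigoplus_{p,q}H^{p,q}(X)$ we have
$$\int_X\Sq x=\int_Xx\cdot\sum_kv_k(c_1(X),\dots,c_k(X)).$$
\end{proposition}

\begin{proof}
By \eqref{eq:homotopy} and Lemmas \ref{lem:glue} and \ref{lem:class}, the class $\Sq[\Delta]-[\Delta]\,p_1^*c(X)$ is killed by $\pi^*$. Here we use Lemma \ref{lem:chern} to identify $\cl(\bc)$. By Lemma \ref{lem:inj} the class is zero in the compactly supported cohomology of $V$. Hence in the cohomology of $X\times X$,
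\begin{equation}\label{eq:sqdiag}
\Sq[\Delta]=[\Delta]\cdot p_1^*c(X).
\end{equation}

By duality there is a unique class $v$ with $\int\Sq x=\int xv$ for all $x$. Let $\{a_i\}$ and $\{a_i^\vee\}$ be dual bases of the cohomology of $X$, so that $[\Delta]=\sum a_i\times a_i^\vee$. Integrate \eqref{eq:sqdiag} over the second factor. The left side gives $\sum\Sq(a_i)\int a_i^\vee v=\Sq v$, and the right side gives $c(X)$. Thus $\Sq v=c(X)$.

Let $\mathbf v=\sum_k v_k(\bc_1,\dots,\bc_k)$, to be read degree by degree. Locally $\mathbf v$ is the product \eqref{eq:wu}, with the $t_i$ running over the $s_i$ and the $\psi_j$. For $t\in\cC_0^1$ we have $\Sq(t+t^2+t^4+\cdots)=t$. Therefore $\Sq\mathbf v=\bc$, and so $\Sq\cl(\mathbf v)=c(X)$. The operation $\Sq$ is injective because $\Sq^0=\mathrm{id}$. Hence $v=\cl(\mathbf v)$.
\end{proof}

\section{The intersection form on $H_{m,m}$}\label{sec:form}

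\begin{proof}[Proof of Theorem \ref{thm:wu}]
Let $x\in H^{m,m}(X)$ be the reduction modulo $2$ of the Poincar\'e dual of $\alpha$. By Lemma \ref{lem:square} and Proposition \ref{prop:wu}, we have $\int x^2=\int\Sq x=\int x\,v_m(c_1(X),\dots,c_m(X))$.
\end{proof}

\subsection{Hypersurfaces}
Let $P$, $X$ and $\X$ be as in Theorem \ref{thm:hyp}. Non-singularity means that $X$ is dual to a primitive triangulation of $P$. The cells of $X$, their coefficient groups and the fundamental cycle depend only on this triangulation. We may thus assume that the tropical polynomial $f$ defining $X$ has rational coefficients.

Let $\Theta$ be the normal fan of $P$ and $Y=\overline\Theta$. The ring $A_\Z(\Theta)$ is the cohomology ring both of $Y$ and of the complex toric variety. The hypersurfaces $X$ and $\X$ have the same ample class $\omega=\sum a_\rho D_\rho$ in it. We use the following results.

\begin{enumerate}
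\item[(A)] \cite{ARS} The group $H_{p,q}(X)$ is free of rank $h^{p,q}=h^{p,q}(\X)$, and the map $H_{m,m}(X)\to H_{m,m}(Y)$ is surjective.
\item[(B)] \cite{AP20} The class $\omega$ and the monodromy operator $N$, of bidegree $(-1,1)$, satisfy hard Lefschetz and the Hodge--Riemann relations on $H^{*,*}(X;\mathbb Q)$. For $p\geq q$ and $p+q\leq2m$, let $\mathrm{Pr}^{p,q}\subset H^{p,q}(X;\mathbb Q)$ be the common kernel of $\omega^{2m-p-q+1}$ and $N^{p-q+1}$. Then there is an orthogonal decomposition
$$H^{m,m}(X;\mathbb Q)=\bigoplus_{i,j\geq0}\omega^iN^j\,\mathrm{Pr}^{m-i+j,\,m-i-j},$$
and the intersection form is definite of sign $(-1)^{m-i+j}$ on the summand $(i,j)$. Moreover $\dim\mathrm{Pr}^{p,q}=h_0^{p,q}-h_0^{p+1,q-1}$, where $h_0^{p,q}=h^{p,q}-h^{p-1,q-1}$.
\end{enumerate}

\begin{lemma}\label{lem:parity}
Let $\tilde v\in A^m(\Theta)$ be the value of $v_m$ on the components of $\prod_\rho(1+D_\rho)/(1+\omega)$. Each of the lattices $H_{m,m}(X)$ and $H^{2m}(\X;\Z)$ is even if and only if $\tilde v=0$.
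\end{lemma}

\begin{proof}
The local models of $X$ are $\T^r\times\R^l\times L$, where $L$ is the corner locus of $\phi=\max(0,y_1,\dots,y_{k+1})$. The codimension $j$ part of $\csm(L)$ is the codimension $j$ skeleton with weight $(-1)^j$, which is $(-\phi)^j\cdot L$. The polynomial $f$ is a global tame function on $X$, and locally $\phi=f+\sum a_\rho D_\rho$ in $\cC_0$. So Lemma \ref{lem:chern} shows that $c(X)$ is the restriction of $\prod(1+D_\rho)/(1+\omega)$.

By Theorem \ref{thm:wu}, the lattice $H_{m,m}(X)$ is even exactly when $\tilde v$ vanishes on its image in $H_{m,m}(Y)$. By (A) this means $\tilde v=0$. The same argument applies to $\X$, using adjunction, Theorem \ref{thm:classical} and the Lefschetz hyperplane theorem.
\end{proof}

\begin{lemma}\label{lem:indef}
The lattice $H_{m,m}(X)$ is either indefinite or of rank at most $2$.
\end{lemma}

\begin{proof}
On classes restricted from $A_\Z^m(\Theta)$ the form is $\deg(xx'\omega)$. If $A_\Z^1(\Theta)$ has rank at least $2$, this is indefinite on $\omega^{m-1}A_\Z^1(\Theta)$ by the Hodge index theorem for the toric variety.

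Otherwise $Y=\TP^{2m+1}$. Let $d$ be the degree of $X$. By Griffiths' formula, $h_0^{p,2m-p}$ is the coefficient of $z^{(p+1)d}$ in $(z+\dots+z^{d-1})^{2m+2}$. The non-zero coefficients of this polynomial decrease strictly from the middle one, which corresponds to $p=m$. So by (B) there is a negative vector as soon as $h_0^{p,2m-p}\neq0$ for some odd $p\geq m$. For $m$ odd and $d\geq2$ take $p=m$. For $m$ even and $d\geq3$ take $p=m+1$, noting that $(m+2)d\leq(2m+2)(d-1)$. The vector $\omega^m$ is always positive. The remaining cases are hyperplanes and quadrics, of ranks $1$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Summing the contributions in (B) over $j$ and using Hodge symmetry, we find that the index of $H_{m,m}(X)$ is
$$\sum_{i\geq0}\ \sum_{p+q=2m-2i}(-1)^ph_0^{p,q}.$$
This is the index of $\X$, by the classical Hodge--Riemann relations. The parities agree by Lemma \ref{lem:parity}. Definite unimodular lattices of rank at most $2$ are diagonal, so uniqueness follows from Lemma \ref{lem:indef} and Theorem \ref{thm:classical}. The lattices $H_{m,m}(X)\oplus U^g$ and $H^{2m}(\X;\Z)$ have the same signature and parity, and are isometric for the same reason.

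Now let $Y=\TP^{2m+1}$, with hyperplane class $h$, and put $\xi=h+h^2+h^4+\cdots$. The class $\tilde v$ is the degree $m$ part of $(1+\xi)^{2m+2}/(1+\varepsilon\xi)$, where $\varepsilon\in\FF_2$ is the residue of $d$. Over $\FF_2$ we have $h=\xi(1+\xi)$, whose derivative in $\xi$ is $1$. Changing variables in the residue, the coefficient of $h^m$ equals the coefficient of $\xi^m$ in $(1+\xi)^{m+1}/(1+\varepsilon\xi)$. This is $1$ if $d$ is odd, and $m+1$ if $d$ is even. Finally, for $m=1$ the rank is $2+2b+t$ and the index is $-t$, which gives the stated lattices.
\end{proof}

\subsection{Surfaces with definite intersection form}
The surfaces $S_q$ come from the triangle presentations of \cite{CMSZ}. Their affine structure is modelled on the special fibres of $p$-adically uniformised surfaces, as in \cite{Mu}.

Let $\nu=q^2+q+1$. The elements of trace zero form a subset $D$ of $\FF_{q^3}^*/\FF_q^*\cong\Z/\nu$ with $|D|=q+1$ and $qD=D$. Its translates are the lines of the projective plane over $\FF_q$. The complex $S_q$ has three vertices, indexed by $a\in\Z/3$, and edges $e_{a,i}$ from $a$ to $a+1$ for $i\in\Z/\nu$. For each $i\in\Z/\nu$ and $d\in D$ it has a triangle with sides
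$$e_{0,i},\qquad e_{1,i+d},\qquad e_{2,i+d+qd}.$$
We have $d+qd+q^2d=0$. So $e_{a-1,i}$ and $e_{a,j}$ lie on a common triangle exactly when $j\in i+D$, and then on only one. The link of each vertex is thus the incidence graph of the projective plane. The outgoing edges are the points $p$, and the incoming edges are the lines $L$.

The Bergman fan $\Theta$ of this plane has primitive vectors $u_p$ and $u_L=\sum_{p\in L}u_p$, where $\sum_pu_p=0$. Map the open star of each vertex into $\Theta$, linearly on triangles, so that the edges go to these vectors. Consider an edge $e$ from $u$ to $v$, and a function $f$ on the open star of $e$ which is affine on each triangle. In the chart at $u$ we have $\sum_{L\ni p}u_L=qu_p$, and in the chart at $v$ we have $\sum_{p\in L}u_p=u_L$. In both charts, $f$ is therefore affine if and only if
$$\kappa_e(f):=\sum_{T\supset e}f(w_T)-f(u)-qf(v)=0,$$
where $f(w_T)$ is the value at the third corner of the triangle $T$. In each chart the vectors involved span a saturated sublattice, so the integral structures agree too. These three charts make $S_q$ a compact tropical surface.

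For a vertex $v$ let $A_v=A^1_\Z(\Theta)\otimes\R$, with its intersection form. An element is given by a function $\psi$ on the star which is affine on triangles and zero at $v$, and $\psi\cdot x_e=\kappa_e(\psi)$. The class $\alpha=x_p+\sum_{L\ni p}x_L$ does not depend on $p$. Together with the $x_L$ it forms an orthogonal basis, with $\alpha^2=1$ and $x_L^2=-1$. Hence the space
$$E=\bigoplus_vA_v\oplus\R^{\{\text{triangles}\}},\qquad Q(\psi,c)=\sum_v\psi_v^2+\sum_Tc_T^2,$$
has signature $(3+(q+1)\nu,\,3\nu)$. For an edge $e$ from $u$ to $v$, let $\beta_e\in E$ have components $x_e\in A_u$, $-x_e\in A_v$, and $1$ on each triangle containing $e$. Let $B$ be the span of the $\beta_e$. The next lemma is an explicit instance of the tropical Steenbrink complex of \cite{AP20}.

\begin{lemma}\label{lem:steenbrink}
The subspace $B$ is isotropic, and $H^{1,1}(S_q;\R)$ is naturally isometric to $B^\perp/B$.
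\end{lemma}

\begin{proof}
Open stars of cells are acyclic for $\F^p$ with real coefficients, so we can use \v Cech cohomology for the three charts. Every class $x$ is then represented by a cocycle $(df_e)$. Here $f_e$ is a real affine function on the star of $e$, and on each triangle $T$ with consecutive sides $e,e',e''$ the sum $f_e+f_{e'}+f_{e''}$ is a constant $c_T$.

For $e$ from $u$ to $v$, put $a_e=f_e(v)$ and $b_e=-f_e(u)$. Define functions $\psi_u$ on the stars of the vertices by requiring that, at the far end of $e$, the function $\psi_u$ takes the value $a_e$ and $\psi_v$ takes the value $b_e$. Comparing values at the corners of $T=uvw$ gives
$$f_e=\psi_u-\psi_v+c_T\lambda_w,$$
where $\lambda_w$ is the barycentric coordinate of $w$. Conversely, this formula produces a family $(f_e)$ from $(\psi,c)$ precisely when
\begin{equation}\label{eq:cocycle}
\kappa_e(\psi_u)-\kappa_e(\psi_v)+\sum_{T\supset e}c_T=0\qquad\text{for all }e.
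\end{equation}
This is the condition $(\psi,c)\in B^\perp$. So the space of families $(f_e)$ maps onto both $H^{1,1}(S_q;\R)$ and $B^\perp$.

On $T=uvw$, write $\{f,f'\}$ for the value of $df\wedge df'$ on $(v-u)\wedge(w-u)$. Up to a global sign, $x^2=\sum_T\{f_e,f_{e'}\}$. Expanding, with sums over the three cyclic rotations of $T$, we find
$$\{f_e,f_{e'}\}=\sum_{\rm cyc}\big(a_e\psi_v(w)+b_e\psi_u(w)-a_eb_e\big)-c_T\sum_{\rm cyc}(a_e-b_e)+c_T^2 .$$
Now sum over $T$ and collect the terms belonging to an edge $e$. The first sum contributes $a_e\kappa_e(\psi_v)+b_e\kappa_e(\psi_u)$. By \eqref{eq:cocycle} the second contributes $(a_e-b_e)(\kappa_e(\psi_u)-\kappa_e(\psi_v))$. Together they give $a_e\kappa_e(\psi_u)+b_e\kappa_e(\psi_v)$, and so $\sum_T\{f_e,f_{e'}\}=Q(\psi,c)$.

To fix the sign, take $c=0$ and $\psi_v=(q+2)\alpha-\sum_Lx_L$ for all $v$. These are local equations of the $1$-skeleton with weight one. Its self-intersection number is $\sum_v\psi_v^2=9(q+1)\neq0$, so the sign is positive.

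Thus $x^2=Q(\psi,c)$. The elements of $B$ come from families of constants $f_e$, for which $x=0$. Hence $B$ is isotropic. Both $H^{1,1}(S_q;\R)$ and $B^\perp/B$ are non-degenerate, so both are the quotient of the space of families by the radical of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:definite}]
We first show that the $\beta_e$ are independent. Suppose that $\sum\theta_e\beta_e=0$. At each vertex, the function with values $\theta_p$ on $u_p$ and $-\theta_L$ on $u_L$ is then linear. That is, $\sum_p\theta_p=0$ and $\theta_L=-\sum_{p\in L}\theta_p$. Two points lie on one line, and each point lies on $q+1$ lines. Therefore $\sum_L\theta_L^2=q\sum_p\theta_p^2$. Every edge is a point at one end and a line at the other. Summing over the vertices gives $\sum\theta_e^2=q\sum\theta_e^2$, so $\theta=0$.

The isotropic subspace $B$ thus has dimension $3\nu$, which is the number of negative squares of $E$. By Lemma \ref{lem:steenbrink}, the lattice $\Lambda(S_q)$ is positive definite of rank $3+(q-2)\nu=(q-1)^2(q+1)$.

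Each edge lies on $q+1$ triangles, so $c_1(S_q)$ is represented by the $1$-skeleton with weight $1-q$. For odd $q$ this is twice a tropical cycle, and the lattice is even by Theorem \ref{thm:wu}.

For $q=3$ the lattice is even, definite and unimodular of rank $16$. By Witt's classification \cite[Chapter V]{Se} it is $E_8\oplus E_8$ or $D_{16}^+$. The translation $i\mapsto i+1$ is an automorphism of $S_3$ of order $13$. It fixes the three classes $\alpha$, and permutes the edges and the triangles freely. So its trace is $3$ on $E$, and $0$ on $B$ and on $E/B^\perp\cong B^*$. Its trace on $\Lambda(S_3)$ is therefore $3$, and it acts with order $13$. The isometry group of $E_8\oplus E_8$ has order $2\cdot(2^{14}\,3^5\,5^2\,7)^2$, which is prime to $13$. Hence $\Lambda(S_3)\cong D_{16}^+$.
\end{proof}

The lattice $D_{16}^+$ is indecomposable. So the forms $\langle\pm1\rangle$, $U$ and $E_8(\pm1)$, whose sums account for all compact complex surfaces, do not account for all tropical ones. We have not determined which definite lattices occur. In particular, we do not know whether two compact connected tropical surfaces can have non-isometric lattices of the same signature and parity.

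\end{document}
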